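# Sparticle masses from the missing-momentum edge of two-step decay chains: uniqueness and optimal accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately new-particle masses can be determined from a pair of two-step decay chains, each ending in an invisible particle. Our example is that of Yukawa-unified SUSY GUTs, previously analysed with the $m_{T2}$-kink method. We use the distance of the missing transverse momentum from the edge of its allowed region. We prove that any open piece of this edge fixes all six masses of the two chains, together with the jet assignment. From $N$ events measured with resolution $\sigma$, counting the events near the edge determines the masses with error $O(N^{-2}+\sigma)$. The bound allows for unknown production and decay distributions, selection cuts, jet combinatorics and background, and no estimator can improve its order. By comparison, the observed $m_{T2}$ endpoint falls short of the true one by at least order $N^{-2/3}$. All results are analytic.

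## 1 Introduction

A missing-energy signal says little about the theory behind it until the masses of the new particles are known. Measuring them is hardest when the decay chains are short, because the mass-shell conditions then leave no constraint to be tested event by event.

Choi, Guadagnoli, Im and Park [1] addressed this problem for two Yukawa-unified scenarios, one with a heavy stop (HS) [2] and one with a light stop (LS) [3]. In each scenario they obtained two masses from the kink of $m_{T2}$ in gluino-pair events, and the others from endpoints. Table 1 shows their results for 100 fb$^{-1}$ at 14 TeV.

| | $\tilde g$ | $\tilde t_1$ | $\tilde\chi_1^\pm$ | $\tilde\chi_2^0$ | $\tilde\chi_1^0$ |
|---|---|---|---|---|---|
| LS, true | 399 | 192 | 104 | 104 | 53 |
| LS, ref. [1] | 395(16) | 206(17) | 109(17) | 107(18) | 57(17) |
| HS, true | 470 | 783 | 117 | 118 | 59 |
| HS, ref. [1] | 456(15) | – | 144(20) | 126(16) | 66(16) |

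*Table 1. Masses in GeV.*

Ref. [1] found that selection cuts blunt the kink and that jet combinatorics restrict the usable channels. It left open whether the phase-space singularities of ref. [4] could be useful in these scenarios.

Both gluino samples of ref. [1] contain an intermediate mass shell that the kink does not use. We show that using it has the following consequences.

- *(a)* Any open piece of the resulting kinematic edge determines all the masses in both chains, and the assignment of the visible objects to the decay vertices. The chains need not be identical (Theorem 1).
- *(b)* An explicit estimator has error $O(N^{-2}+\sigma)$, with exponentially small failure probability. It needs no matrix element, pairing scheme or background shape (Theorem 2).
- *(c)* This order is optimal (Theorem 3). The corresponding scale for the $m_{T2}$ endpoint is at best $N^{-2/3}$ (Proposition 4).

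Gluinos as light as those of table 1 have since been excluded, so these spectra serve as illustrations. The theorems hold for general masses.

Section 2 reviews earlier methods and defines our variable. Section 3 describes the strategy, and section 4 contains the theorems and their proofs.

## 2 Methods for mass determination in two-step chains

### 2.1 Existing methods

The endpoint of $m_{T2}$ [5], as a function of the trial invisible mass, has a kink at the true masses [6]. Endpoints of subsystem variables can fix all three masses of a symmetric two-step chain [7]. These methods need the sample to populate particular extreme configurations.

A second approach asks for which masses the event kinematics has real solutions [8, 9]. In the simulations of ref. [8] the allowed region does not shrink to a point. Ref. [10] identifies a nearly flat direction along which almost every event remains solvable.

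A third approach uses the singularities that arise when phase space is projected on the visible momenta [4, 11]. The closest work to ours is the focus point method of Kim, Matchev and Shyamsundar [10]. They showed that events accumulate at the boundary of solvability, and proposed to locate the masses where the most boundaries meet. They demonstrated this by simulation, for identical chains with massless, correctly assigned visible particles.

The idea of counting events near the singularity is theirs. The description of the invisible momenta by two ellipses is also known [12]. So is the rate $N^{-2}$ for locating an inverse-square-root singularity of a one-dimensional density [13].

To our knowledge, it has not been proved that the focus point is unique, or that the singularity constrains every direction in mass space. Nor do we know of an error bound that holds once wrong assignments, which are themselves singular, are mixed with the signal. These are the points we settle.

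### 2.2 The edge distance

Consider one chain,
$$Y\to I(Q)+a,\qquad I(Q)\to\chi(k)+b .$$
Each of $a$ and $b$ is the total four-momentum of a cluster of one or more visible objects. Define
$$A=m_Y^2-m_I^2,\qquad B=m_I^2-m_\chi^2,\qquad D=m_I^2 .$$
The three mass-shell conditions read
$$Q\cdot a=\xi\equiv\tfrac12(A-a^2),\qquad Q\cdot b=\eta\equiv\tfrac12(B+b^2),\qquad Q^2=D .\tag{2.1}$$

Let $\omega=a\cdot b$ and $\Gamma=\omega^2-a^2b^2>0$. The first two conditions fix the component of $Q$ in the plane of $a$ and $b$. The third puts the remainder $Q_\perp$ on a circle of radius $r$ in the orthogonal, spacelike plane:
$$Q_\parallel=\frac{(\omega\eta-b^2\xi)\,a+(\omega\xi-a^2\eta)\,b}{\Gamma},\qquad r^2=\frac{2\omega\xi\eta-b^2\xi^2-a^2\eta^2}{\Gamma}-D .\tag{2.2}$$

Hence $k_T$ lies on an ellipse centred at $z=(k_\parallel)_T$, where $k_\parallel=Q_\parallel-b$. Let $n=(\cos\nu,\sin\nu)$ be a transverse unit vector. Projecting $(0,n,0)$ on the orthogonal plane shows that the largest value of $n\cdot k_T$ is
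$$H(n)=n\cdot z+r\,|n|_S,\qquad |n|_S=\sqrt{n^{\sf T}Sn},\tag{2.3}$$
where
$$S=\mathbb 1+\frac{\omega\,(a_Tb_T^{\sf T}+b_Ta_T^{\sf T})-b^2a_Ta_T^{\sf T}-a^2b_Tb_T^{\sf T}}{\Gamma},\qquad \det S=\frac{(a_0b_z-a_zb_0)^2}{\Gamma}.\tag{2.4}$$
The matrix $S$ does not depend on the unknown masses and is symmetric under $a\leftrightarrow b$. It is positive definite unless $a$ and $b$ have equal rapidities.

The point of the ellipse with outward normal $n$ is $y(n)=z+rSn/|n|_S$. It satisfies
$$\frac{dy}{d\nu}=R\,n^\perp,\qquad R=\frac{r\det S}{|n|_S^3},\tag{2.5}$$
where $n^\perp=dn/d\nu$. The phase space of $Q$ is $d\phi/(8\sqrt\Gamma)$, with $\phi$ the angle on the circle. Since $d\phi=\sqrt{\det S}\,d\nu/|n|_S^2$, it is smooth and positive in $\nu$.

Now take two chains, $i=1,2$, with parameters $\theta=(A_1,B_1,D_1,A_2,B_2,D_2)$. An event is $x=(v,q)$, where $v$ lists the visible three-momenta and $q$ is the missing transverse momentum. For signal events,
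$$q=y_1(n_1)+y_2(n_2),\qquad \det\frac{\partial q}{\partial(\nu_1,\nu_2)}=R_1R_2\sin(\nu_2-\nu_1).\tag{2.6}$$
The Jacobian vanishes on two folds,
$$q_j(v,\nu)=y_1(n)+y_2\big((-1)^jn\big),\qquad j=0,1 .\tag{2.7}$$

The outer fold $q_0$ is a smooth convex curve enclosing all allowed values of $q$. We call it the *edge*. Its support function is $H_1+H_2$, so the signed distance of $q$ from it, positive inside, is
$$g=\min_{|n|=1}\big[H_1(n)+H_2(n)-n\cdot q\big].\tag{2.8}$$
This variable is defined whenever $r_1^2,r_2^2>0$ and requires only a minimization over one angle.

For unit vectors $n,n'$,
$$H(n)-n\cdot y(n')=r|n|_S\big[1-\cos\angle(S^{1/2}n,S^{1/2}n')\big]\asymp r\,|n-n'|^2 .\tag{2.9}$$
Here $\asymp$ denotes upper and lower bounds with constants depending only on the eigenvalues of $S$. At the true masses $g$ is therefore of order $|n_1-n_2|^2$, and a fraction of order $\sqrt h$ of the signal lies within $h$ of the edge.

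### 2.3 Generalizations: combinatorics, cuts, background and resolution

The visible objects have known masses. An *assignment* $\pi$ selects four disjoint nonempty clusters $(a_1,b_1,a_2,b_2)$ among them. Any objects left over count as upstream radiation.

Let $\Pi$ be the finite set of assignments considered. We require that no two of its elements differ only by the exchange of the chains. This costs nothing if the chains have equal masses or are distinguished by their particle content.

The parameters range over a compact semialgebraic set $\Theta\subset\mathbb R^6$, that is, one defined by polynomial equations and inequalities, with $0\le m_\chi<m_I<m_Y$ in each chain. It may impose equalities between the two chains. We choose units in which its diameter is at most 1. The true value is $\theta_0$.

Fix a small $\kappa>0$. Let $V_\kappa$ be the set of $v$ in which all momenta are at most $1/\kappa$, and every pair $(a_i,b_i)$ occurring in $\Pi$ has $\Gamma\ge\kappa$ and $\det S\ge\kappa$. This selection does not involve the unknown masses. Write $V^*=V_{\kappa/2}$. The accepted events form an arbitrary measurable set $W\subset V_\kappa\times\mathbb R^2$.

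The sample consists of $N$ independent events, each with a true value $X$ and a measured value $X'$. We make three assumptions.

- **(H1) Bounded densities.** On $V^*\times\mathbb R^2$, the law of $X$ is a sum of background and signal. The background has density at most $1/\kappa$. The signal has one term for each $\pi_0\in\Pi$, namely the image under (2.6) of a density $w_{\pi_0}(v,\nu_1,\nu_2)\le1/\kappa$ supported where $r_1^2,r_2^2>0$.
- **(H2) Some piece of the edge is populated.** For some $\pi_0$ there is a point $(v_*,\nu_*)$ at which $r_1,r_2\ge2\kappa$. Within distance $\kappa$ of $(v_*,\nu_*,\nu_*)$ we have $w_{\pi_0}\ge\kappa$. The set $W$ contains the ball of radius $\kappa$ around $(v_*,q_0(v_*,\nu_*))$.
- **(H3) Resolution.** For all $s\ge1$, $P(|X'-X|>s\sigma\mid X)\le1/s$.

The unknown functions $w_{\pi_0}$ absorb parton luminosities, matrix elements, spin correlations and efficiencies. Assumption (H1) uses the narrow-width approximation and requires the recoil against the listed objects to have a continuous distribution.

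Assumption (H2) is mild. The largest $|q|$ at given $v$ is attained on the edge. Cuts on $v$ and a lower cut on $|q|$ therefore cannot remove the edge without removing all allowed events.

Assumption (H3) allows biased and non-Gaussian errors. It holds whenever the root-mean-square error, given $X$, is at most $\sigma$.

## 3 Strategy

For a trial point $\theta$ and a width $h>0$, define
$$T(\theta,h)=\big\{x\in W:\ \text{for some }\pi\in\Pi,\ \ r_1,r_2\ge\kappa\ \text{ and }\ |g(x;\theta,\pi)|\le h\big\}.\tag{3.1}$$
Our estimator $\hat\theta$ is **any point of $\Theta$ that maximizes the number of measured events in $T(\theta,h)$.** All assignments are tried, and none has to be chosen beforehand.

Table 2 lists the samples to which it applies. The yields are products of the cross sections and branching fractions tabulated in ref. [1]. They do not include top branching fractions or acceptance.

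| Step | Chain $Y\to I\to\chi$ | $a$ | $b$ | Events in 100 fb$^{-1}$ |
|---|---|---|---|---|
| LS 1 | $\tilde g\to\tilde t_1\to\tilde\chi_1^\pm$, twice | top | $b$ jet | $1.1\times10^6$ |
| LS 2 | $\tilde t_1\to\tilde\chi_1^\pm\to\tilde\chi_1^0$, twice | $b$ jet | two jets | $1.7\times10^5$ |
| HS 1 | $\tilde g\to\tilde\chi_2^0\to\tilde\chi_1^0$, twice | two $b$ jets | photon | $1.7\times10^5$ |
| HS 2 | $\tilde g\to\tilde\chi_1^\pm\to\tilde\chi_1^0$, opposite an HS 1 chain | top and $b$ jet | two jets | $1.8\times10^4$ |

*Table 2. Each sample determines every mass in its chains.*

### 3.1 Strategy: LS scenario

**Step 1.** Take the gluino sample of ref. [1], with the leptons from the chargino decays added to $q$. Each reconstructed top is one visible object, and misreconstructed tops count as background. This step gives $m_{\tilde g}$, $m_{\tilde t_1}$ and $m_{\tilde\chi_1^\pm}$. The kink gives only the first and the last.

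**Step 2.** The stop-pair sample gives $m_{\tilde t_1}$, $m_{\tilde\chi_1^\pm}$ and $m_{\tilde\chi_1^0}$ separately. In ref. [1] it gave two relations among them.

The second neutralino occurs in no two-step chain of this scenario. Its mass must still come from the dilepton endpoint, as in ref. [1], and is not covered by our error bound.

### 3.2 Strategy: HS scenario

**Step 1.** Keep the two photons as visible objects instead of adding them to $q$. The gluino sample then gives $m_{\tilde g}$, $m_{\tilde\chi_2^0}$ and $m_{\tilde\chi_1^0}$. The events with small dijet mass, which the kink needs and the cuts of ref. [1] largely remove, are not required.

**Step 2.** Events with one radiative chain and one chargino chain give $m_{\tilde\chi_1^\pm}$, the least accurate entry of table 1. This step uses the fact that the chains may have different masses.

## 4 Analysis and results

The constants $c,C>0$ may change from line to line. In sections 4.2 and 4.3 they depend only on $\kappa$, $\Theta$, $\Pi$ and the masses of the visible objects.

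We use two standard results from real algebraic geometry.

- **(F1)** Sets defined from semialgebraic sets by first-order formulas are semialgebraic. A semialgebraic subset of $\mathbb R$ of positive measure contains an interval. A semialgebraic function of $\epsilon>0$ that tends to zero with $\epsilon$ is $O(\epsilon^\beta)$ for some $\beta>0$ [14].
- **(F2)** Inside a fixed ball, the $\rho$-neighbourhood of the zero set of a nonzero real polynomial has volume at most $C\rho$ for $\rho\le1$. The constant depends only on the ball, the dimension and the degree [15].

The functions $z$, $r$, $S$ and $g$ are semialgebraic in the momenta and the parameters.

### 4.1 Analysis: uniqueness

Let $q_j$ be the folds of $(\theta_0,\pi_0)$. For a trial pair $(\theta,\pi)$, set
$$G_j(v,\nu)=g\big(v,q_j(v,\nu);\theta,\pi\big).$$
This function is defined where the true and trial radii are all positive. It vanishes where a true fold meets the trial edge.

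**Theorem 1.**

*(i) If $G_j=0$ on a set of $(v,\nu)$ of positive measure, then $j=0$, $\pi=\pi_0$ and $\theta=\theta_0$.*

*(ii) For any nonzero $e\in\mathbb R^6$, the derivative of $H_1+H_2$ with respect to $\theta$ along $e$ is nonzero for almost every $(v,\nu)$ with $r_1,r_2>0$.*

Part (ii) says that no open piece of the edge has a flat direction.

*Proof.* We start with three observations.

*First, different unordered pairs of clusters have non-proportional matrices $S$ for almost every $v$.* Take a point where all $p_z$ vanish and both pairs have $\Gamma>0$. By (2.4), $\det S$ vanishes exactly when $f=b_z/b_0-a_z/a_0$ does. At the chosen point $f=0$. Its derivative with respect to the $p_z$ of an object is positive for objects in $b$, negative for objects in $a$, and zero otherwise.

The differentials of $f$ for two different unordered pairs are thus linearly independent. There are therefore nearby points where $\det S=0$ and $\det S'\ne0$. Also $S\neq0$, because a spacelike plane cannot be the $(t,z)$ plane. At such points $S$ and $S'$ are linearly independent. The entries of $\Gamma S$ and $\Gamma'S'$ are analytic on the connected set of nonzero momenta, so independence holds almost everywhere.

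*Second, the functions $n_x$, $n_y$ and $|n|_{S^{(l)}}$ are linearly independent on every interval of $\nu$, if the $S^{(l)}$ are positive definite and pairwise non-proportional.* By homogeneity and a rotation we may put $n=(1,u)$. Each square root then has two non-real branch points in $u$. Different square roots have different branch points, since real quadratics with a common non-real root are proportional. Continuing a linear relation around one branch point flips the sign of one term only, so its coefficient vanishes. What remains is a relation between $1$ and $u$, which is trivial.

*Third, the chains can be separated.* Let $F_i$ be a linear combination of $a_i$ and $b_i$ whose coefficients are polynomials in $a_i^2$, $b_i^2$, $a_i\cdot b_i$, divided by $\Gamma_i$. Suppose that $(F_1+F_2)_T=0$ on a set of positive measure. By analyticity this holds identically. The two terms depend on disjoint sets of momenta, so each is constant. A rotation by $180^\circ$ about the beam reverses each term, so each is zero. Since $a_{iT}$ and $b_{iT}$ are generically independent, $F_i=0$.

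We now prove (i), using primes for trial quantities. By Fubini's theorem and (F1), there is a set of $v$ of positive measure for which $G_j$ vanishes on an interval of $\nu$. We may assume that the first observation applies to these $v$.

By (2.5), $dq_j/d\nu=(R_1+(-1)^jR_2)\,n^\perp$. The coefficient is analytic, and it is not identically zero because $S_1$ and $S_2$ are not proportional. On a smaller interval, $q_j$ is therefore a regular arc contained in the trial edge. The outward normal of that edge is $\varepsilon n$, for a fixed sign $\varepsilon$. Equating $\varepsilon n\cdot q_j$ with the trial support function gives
$$\varepsilon\big[n\cdot(z_1+z_2)+r_1|n|_{S_1}+(-1)^jr_2|n|_{S_2}\big]=\varepsilon\,n\cdot(z_1'+z_2')+r_1'|n|_{S_1'}+r_2'|n|_{S_2'}.\tag{4.1}$$

All radii are positive. The first two observations then force $\varepsilon=1$ and $j=0$, and show that $\pi$ and $\pi_0$ contain the same two unordered pairs of clusters. Label the trial chains so that the pairs match. Then $r_i=r_i'$ and $z_1+z_2=z_1'+z_2'$. The third observation gives $k_{i\parallel}=k'_{i\parallel}$ identically.

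In each chain,
$$k_\parallel\cdot a=\tfrac12(A-a^2)-a\cdot b,\qquad k_\parallel\cdot b=\tfrac12(B-b^2).\tag{4.2}$$
If the trial chain had $a$ and $b$ interchanged, we would have $k'_\parallel\cdot a=\frac12(B'-a^2)$. This would make $a\cdot b$ constant, which it is not. So the orders agree, and (4.2) gives $A=A'$ and $B=B'$. Then $r=r'$ gives $D=D'$. The only remaining freedom is the exchange of the chains, which $\Pi$ excludes.

For (ii), denote the derivative along $e$ by a dot. It equals
$$n\cdot(\dot z_1+\dot z_2)+\dot r_1|n|_{S_1}+\dot r_2|n|_{S_2}.$$
If it vanishes on a set of positive measure, the same three observations give $\dot r_i=0$ on a set of positive measure and $\dot k_{i\parallel}=0$. Equation (4.2) gives $\dot A_i=\dot B_i=0$. Then $\dot D_i=-2r_i\dot r_i=0$, so $e=0$. ∎

### 4.2 Analysis: events near a wrong edge

Define $T^*(\theta,h)$ as in (3.1), with $W$ replaced by $V^*\times\mathbb R^2$ and the condition on the radii relaxed to $r_i\ge\kappa/2$. Write $\delta=|\theta-\theta_0|\le1$. Our aim is to show that a wrong edge collects far fewer than the fraction $\sqrt h$ collected by the true one.

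On $V^*$ the eigenvalues of each $S$ are bounded above and below, and $z$ and $r^2$ are bounded and Lipschitz in $\theta$. There are also constants $\Lambda\ge1$ and $\rho_0>0$ with the following stability property. Start from $(x,\theta)$ with $v\in V_\kappa$ and $r_i\ge\kappa$, and move it by $\rho\le\rho_0$. Then $v$ stays in $V^*$, the radii stay above $\kappa/2$, and $g$ changes by at most $\Lambda\rho$.

**Lemma A.** *The set of $v\in V^*$ where some $r_i^2=0$ has measure zero. The integral of $1/(r_1r_2)$ over the part of $V^*$ where $r_1^2,r_2^2>0$ is at most $C$.*

*Proof.* At fixed $a^2$ and $b^2$, eq. (2.2) shows that $\Gamma r^2$ is a quadratic in $\omega$ with leading coefficient $-D$. This gives the first statement. Where $r^2>0$, we can write $\Gamma r^2=D(\omega_+-\omega)(\omega-\omega_-)$, and the integral of $[(\omega_+-\omega)(\omega-\omega_-)]^{-1/2}$ between the roots is a universal constant.

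Enlarge $V^*$ to the set where all momenta are at most $2/\kappa$. This set and its measure are invariant under rigid spatial rotations of either cluster $b_i$. A uniformly random rotation makes $\omega$ uniform on an interval of length $2|\vec a||\vec b|$. The rotational average of $1/r$, taken as zero where $r^2\le0$, is thus at most $C/(|\vec a||\vec b|)$. The four clusters are disjoint and $1/|\vec p|$ is locally integrable in three dimensions, so the integral is bounded. ∎

**Lemma B.** *There is $\delta_1>0$ with the following property. Let $\pi=\pi_0$, $\delta\le\delta_1$ and $v\in V^*$, with trial radii at least $\kappa/2$. Let $\Delta(n)$ be the trial value of $H_1+H_2$ minus its true value. Then*
$$G_0(v,\nu_1)=\Delta(n_1)+O(\delta^2).\tag{4.3}$$
*A signal event with $|n_1-n_2|\le t$ satisfies*
$$|g(v,q;\theta,\pi_0)-G_0(v,\nu_1)|\le C(t^2+\delta t).\tag{4.4}$$

*Proof.* For small $\delta_1$ the true radii are at least $\kappa/4$. Hence $\Delta$ is Lipschitz in $n$ with constant $C\delta$.

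Put $\psi(n)=H_1(n)+H_2(n)-n\cdot q$ at the true masses, so that the trial value of $g$ is $\min(\psi+\Delta)$. By (2.9), $\psi(n)\ge c|n-n_1|^2$ and $\psi(n_1)\le Ct^2$. A minimizer $\bar n$ therefore satisfies
$$c|\bar n-n_1|^2\le Ct^2+C\delta|\bar n-n_1|,$$
and so $|\bar n-n_1|\le C(t+\delta)$. Taking $t=0$ gives
$$\Delta(n_1)-C\delta^2\le G_0(v,\nu_1)\le\Delta(n_1),$$
which is (4.3).

Next let $u=q-q_0(v,\nu_1)=y_2(n_2)-y_2(n_1)$. We have $|u|\le Ct$, and $|n_1\cdot u|\le Ct^2$ by (2.9). The two minima in (4.4) differ by at most the larger value of $|\bar n\cdot u|$ at their two minimizers. Both minimizers lie within $C(t+\delta)$ of $n_1$, which proves (4.4). ∎

For the next lemma, put $d=\delta$ if $(\pi,j)=(\pi_0,0)$, and $d=1$ otherwise. In the first case assume $\delta>0$. Let $Z(\epsilon)$ be the set of $(v,\nu)$ such that $v\in V^*$, the true radii are positive, the trial radii are at least $\kappa/2$, and $|G_j|\le\epsilon d$.

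**Lemma C.** *There is $\beta>0$ such that $\mathrm{vol}\,Z(\epsilon)\le C\epsilon^\beta$, uniformly in $\theta_0$, $\theta$, $\pi_0$, $\pi$ and $j$.*

*Proof.* We first show that the volume tends to zero uniformly. Suppose it stays above $c$ along a sequence with $\epsilon\to0$. Pass to a subsequence on which $\pi_0,\pi,j$ are fixed and $\theta_0,\theta$ converge. The points belonging to infinitely many of the sets form a set of volume at least $c$. By Lemma A, the limiting true radii are positive at almost all of these points, and by continuity the limiting $G_j$ vanishes there.

Theorem 1(i) now gives $(\pi,j)=(\pi_0,0)$ and $\delta\to0$. On a further subsequence, $(\theta-\theta_0)/\delta$ converges to a unit vector $e$. By (4.3), $G_0/\delta$ converges at these points to the derivative of $H_1+H_2$ along $e$. This derivative then vanishes on a set of positive volume, contradicting Theorem 1(ii).

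To obtain a power, replace the circle of directions $n$ by the annulus $1\le|n|\le2$, evaluating everything at $n/|n|$. Volumes change by a fixed factor, and the sets $Z(\epsilon)$ become a bounded semialgebraic family in Euclidean space.

Let $\rho(\epsilon)$ be the supremum, over all the parameters, of the radii of balls contained in $Z(\epsilon)$. This function is semialgebraic, and it tends to zero by the first part. By (F1), $\rho(\epsilon)\le C\epsilon^\beta$. Every point of $Z(\epsilon)$ lies within $\rho(\epsilon)$ of its boundary. That boundary lies in the zero set of a nonzero polynomial of bounded degree, so (F2) completes the proof. ∎

**Lemma D.** *Assume (H1). There is $\alpha\in(0,\frac14)$ such that, for all $\theta\ne\theta_0$ and $h>0$,*
$$P\big(X\in T^*(\theta,h)\big)\le C\sqrt h\,(h/\delta)^\alpha .\tag{4.5}$$

*Proof.* We may assume $h\le1$. Since $\Pi$ is finite, it suffices to treat one trial assignment $\pi$ and one true assignment $\pi_0$.

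At fixed $v$, the set $|g|\le h$ is the $h$-neighbourhood of a convex curve of bounded length. Its area is at most $Ch$. The background therefore contributes at most $Ch$, which is within (4.5).

For the signal, choose $K\ge1$, put $t=K\sqrt h$, and split the events into two classes.

*Events away from the folds.* Suppose that $|n_1-n_2|>t$ and $|n_1+n_2|>t$. Then $|\sin(\nu_2-\nu_1)|\ge t/\sqrt2$, and the Jacobian (2.6) is at least $c\,r_1r_2t$ in absolute value. Two ellipses have at most four transversal intersections. The density of these events in $(v,q)$ is thus at most $C/(r_1r_2t)$. By Lemma A they contribute at most
$$Ch/t=C\sqrt h/K.\tag{4.6}$$

*Events near a fold.* Suppose that $|n_2-(-1)^jn_1|\le t$. At fixed $(v,\nu_1)$, the range of $\nu_2$ has length at most $Ct$, so these events contribute at most $Ct$. If $h>\delta$, taking $K=1$ already proves (4.5).

Let now $h\le\delta$. We claim that an event of this class with $|g|\le h$ satisfies
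$$|G_j(v,\nu_1)|\le CK^2(h/\delta)^{1/2}\,d.\tag{4.7}$$
Indeed, $|q-q_j(v,\nu_1)|\le Ct$, and $g$ is 1-Lipschitz in $q$. Hence $|G_j|\le CK\sqrt h$, which gives (4.7) when $d\ge\min(\delta_1,1)$. In the remaining case Lemma B applies and gives
$$|G_0|\le h+C(K^2h+\delta K\sqrt h),$$
which again implies (4.7).

By Lemma C, the events near a fold contribute at most
$$CK\sqrt h\,\big[K^2(h/\delta)^{1/2}\big]^\beta.\tag{4.8}$$
Choose $\alpha=\beta/(4+4\beta)$ and $K=(\delta/h)^\alpha$. Both (4.6) and (4.8) then equal a constant times $\sqrt h\,(h/\delta)^\alpha$. ∎

### 4.3 Analysis: the error on the masses

**Theorem 2.** *Assume (H1)–(H3). There are constants $L,C,c>0$ such that, for every $\theta_0\in\Theta$, every $N$ and every positive $h\ge4\Lambda\sigma$,*
$$P\big(|\hat\theta-\theta_0|>Lh\big)\le C\,e^{-cN\sqrt h}.\tag{4.9}$$
*In particular, the choice $h=4\Lambda\sigma+u^2/N^2$, with $u>0$, gives*
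$$|\hat\theta-\theta_0|\le L\Big(4\Lambda\sigma+\frac{u^2}{N^2}\Big)\tag{4.10}$$
*with probability at least $1-Ce^{-cu}$.*

The squared masses are linear in $\theta$. The same order of accuracy thus holds for them, and for every mass bounded away from zero.

*Proof.* We may assume $h\le h_0$ for a small constant $h_0$. Larger $h$ are covered by taking $L\ge1/h_0$.

*The count at the true point.* Consider signal events with $(v,\nu_1)$ in a small fixed neighbourhood of $(v_*,\nu_*)$ and $|\nu_2-\nu_1|\le c\sqrt h$. By (H2), they have probability at least a constant times $\sqrt h$. By (2.9), they have $0\le g\le h/2$ if $c$ is small.

By (H3), such an event is displaced by at most $2\sigma$ with conditional probability at least $1/2$. It then remains accepted and keeps $r_i\ge\kappa$, and $g$ changes by at most $2\Lambda\sigma\le h/2$. Hence
$$P\big(X'\in T(\theta_0,h)\big)\ge c_0\sqrt h$$
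for a constant $c_0>0$. Put $\mu=c_0N\sqrt h/2$. By the Chernoff bound, the count at $\theta_0$ is at least $\mu$, except with probability $e^{-\mu/4}$.

*The count at a wrong point.* Fix $\theta'\in\Theta$ at distance $\delta>0$ from $\theta_0$. Let $p$ be the probability that $X'\in T(\theta,h)$ for some $\theta\in\Theta$ within $h$ of $\theta'$.

Sort the events by the smallest integer $l\ge0$ with $|X'-X|\le2^lh$. By (H3), each value of $l$ has conditional probability at most $2^{1-l}$. If $(1+2^l)h\le\rho_0$, the stability property puts $X$ in $T^*(\theta',3\Lambda2^lh)$. The remaining values of $l$ have total probability at most $Ch$. Lemma D gives
$$p\le Ch+C\sum_{l\ge0}2^{-l}\,(2^lh)^{1/2+\alpha}\,\delta^{-\alpha}\le C\sqrt h\,(h/\delta)^\alpha .$$
The probability that at least $\mu$ events fall in this set is therefore at most
$$(eNp/\mu)^\mu\le\big[C_1(h/\delta)^\alpha\big]^\mu.\tag{4.11}$$

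*All wrong points together.* Choose a maximal $h$-separated subset of $\Theta$. Every point of $\Theta$ lies within $h$ of one of its elements. At most $C\,64^l$ elements have $2^l\le\delta/h<2^{l+1}$.

Choose $l_0\ge1$ so that $C_12^{-\alpha l_0/2}\le1/e$. If $\mu\ge14/\alpha$, the sum of (4.11) over the elements with $l\ge l_0$ is at most
$$C\,e^{-\mu}\sum_{l\ge l_0}64^l\,2^{-\alpha l\mu/2}\le Ce^{-\mu}.$$
Outside the two exceptional events, every $\theta$ farther than $(2^{l_0}+1)h$ from $\theta_0$ has a smaller count than $\theta_0$. This proves (4.9) for $\mu\ge14/\alpha$. For smaller $\mu$ it holds after increasing $C$. ∎

### 4.4 Analysis: optimality

Suppose that $\Theta$ contains a segment starting at $\theta_0$ in the unit direction $e$. Fix a background, one assignment, and a signal density $w(v,\nu_1,\nu_2)$ of class $C^1$. Let $w$ be compactly supported where $v\in V_\kappa$ and $r_i\ge\kappa$ along the whole segment. For small $\kappa$ and a short segment, such models can be chosen to satisfy (H1) and (H2).

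**Theorem 3.** *There is $c>0$, depending on this model, with the following property. For every $N$, every $\sigma\le1$ and every estimator, there are a point $\theta$ of the segment and a detector response obeying (H3) for which*
$$P\big(|\hat\theta-\theta|\ge c(N^{-2}+\sigma)\big)\ge\tfrac14 .$$
*This holds even if $w$, the background and the assignment are known.*

*Proof.* Let $\theta_1=\theta_0+\delta e$, and write $F_\theta(v,\nu_1,\nu_2)$ for the map (2.6). It suffices to make the laws of the two measured samples differ by at most $1/2$ in total variation. Any estimator then errs by at least $\delta/2$, with probability at least $1/4$, under one of them.

Suppose first that $\sigma\ge N^{-2}$, and take $\delta=c\sigma$. Couple the two models by using the same background events and the same $(v,\nu_1,\nu_2)$. The coupled events satisfy $|X_1-X_0|\le C\delta\le\sigma$. In the first model, let the detector return a draw from the conditional law of $X_1$ given $X_0$. In the second, let it be perfect. Both detectors obey (H3), and the measured laws coincide.

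Now suppose that $\sigma<N^{-2}$, and let both detectors be perfect. Put $s=\sin(\nu_2-\nu_1)$. Let $\varphi$ be a smooth cutoff in $s$, with values in $[0,1]$, equal to 0 for $|s|\le\sqrt\delta$ and to 1 for $|s|\ge2\sqrt\delta$, and with derivative $O(\delta^{-1/2})$. The density $w(1-\varphi)$ has mass at most $C\sqrt\delta$.

Along the segment $\theta=\theta_0+\tau e$, define the vector field
$$\zeta=(\partial F_\theta/\partial\nu)^{-1}\,\partial_\tau F_\theta$$
on the torus of angles. By (2.6), it is a smooth field divided by $s$. For any smooth function $f(v,q)$ with $|f|\le1$, integration by parts gives
$$\Big|\frac{d}{d\tau}\int f(v,F_\theta)\,w\varphi\Big|=\Big|\int f(v,F_\theta)\,\mathrm{div}_\nu(w\varphi\,\zeta)\Big|\le C\int_{|s|\ge\sqrt\delta}\frac{d\nu_1d\nu_2}{s^2}\le\frac C{\sqrt\delta}.$$
Integrating over $0\le\tau\le\delta$ shows that the one-event laws differ by at most $C\sqrt\delta$ in total variation. The $N$-event laws differ by at most $CN\sqrt\delta$, which is below $1/2$ for $\delta=cN^{-2}$ with $c$ small. ∎

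### 4.5 Analysis: comparison with the $m_{T2}$ kink

The kink uses only the total visible momentum $V_i$ of each chain, so the invisible momentum ranges over a sphere instead of a circle. The resulting square-root vanishing of the $m_{T2}$ spectrum was found for special production configurations in ref. [16]. For completeness we give the bound needed here, with general production.

**Proposition 4.** *Let both chains have parent mass $M$ and invisible mass $m$. Let the $V_i$ be bounded, with $\kappa\le m_{V_i}\le M-m-\kappa$. Suppose that, given $V_1$ and $V_2$, the directions of the invisible momenta in the respective $V_i$ rest frames have a uniformly bounded joint density. Then, at the true trial mass and with a perfect detector,*
$$P(m_{T2}>M-h)\le Ch^{3/2}.$$

*Proof.* We may assume $h\le\kappa/2$. The transverse projection of each sphere is a filled ellipse, whose support function changes by at most $Ch$ when $M$ is lowered by $h$.

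If $m_{T2}>M-h$, then $q$ lies outside the sum of the two ellipses for parent mass $M-h$. Hence there is a direction $n$ in which both $n\cdot k_{iT}$ are within $Ch$ of their maxima on the true spheres. Each $k_i$ then lies within an angle $C\sqrt h$ of its maximizing point.

That point is Lipschitz in $n$, so we may restrict $n$ to $O(h^{-1/2})$ equally spaced directions. For each of these directions, the two spherical caps together have probability at most $Ch^2$. ∎

The bound also applies to the two variants used in ref. [1], the minimum over pairings [17] and the replacement of $m_V$ by a transverse mass. Both can only lower $m_{T2}$.

With probability at least $1-C\epsilon^{3/2}$, the largest $m_{T2}$ among $N$ such events thus lies more than $\epsilon N^{-2/3}$ below $M$. Bringing the observed endpoint within $\sigma$ of the true one takes at least order $\sigma^{-3/2}$ events. By Theorem 2, order $\sigma^{-1/2}$ events suffice to determine all the masses to $O(\sigma)$ from the edge.

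## 5 Conclusions and Outlook

We have shown that the edge of the allowed missing-momentum region determines all the masses in a pair of two-step chains, at the optimal order $N^{-2}+\sigma$. Any populated open piece of the edge suffices, and the result holds in the presence of wrong assignments and bounded background. For the scenarios of ref. [1], the method applies to eight of the nine masses determined there, and each sample fixes an absolute mass scale by itself.

We have not evaluated the constants in Theorem 2 or performed a detector simulation. We therefore quote no errors in GeV to set against table 1. The constants depend on the accepted region and on the signal-to-background ratio, and they may be large.

For large samples the term $\sigma$ dominates. Theorem 3 shows that it cannot be removed if only the size of the measurement errors is known. It remains open how far a calibrated detector response can reduce it in this topology, and whether the jet energy scale can be fitted together with the masses. Finite widths and the idealized case of exactly vanishing recoil also lie outside our assumptions.

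## References

1. K. Choi, D. Guadagnoli, S. H. Im and C. B. Park, *Sparticle masses from transverse mass kinks at the LHC: the case of Yukawa-unified SUSY GUTs*, arXiv:1005.0618.
2. W. Altmannshofer, D. Guadagnoli, S. Raby and D. M. Straub, arXiv:0801.4363.
3. D. Guadagnoli, S. Raby and D. M. Straub, arXiv:0907.4709.
4. I.-W. Kim, *Algebraic singularity method for mass measurements with missing energy*, arXiv:0910.1149.
5. C. G. Lester and D. J. Summers, hep-ph/9906349.
6. W. S. Cho, K. Choi, Y. G. Kim and C. B. Park, arXiv:0709.0288; A. J. Barr, B. Gripaios and C. G. Lester, arXiv:0711.4008.
7. M. Burns, K. Kong, K. T. Matchev and M. Park, arXiv:0810.5576.
8. H.-C. Cheng, J. F. Gunion, Z. Han, G. Marandella and B. McElrath, *Mass determination in SUSY-like events with missing energy*, arXiv:0707.0030.
9. H.-C. Cheng and Z. Han, arXiv:0810.5178.
10. D. Kim, K. T. Matchev and P. Shyamsundar, *Kinematic focus point method for particle mass measurements in missing energy events*, arXiv:1906.02821.
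11. K. T. Matchev and P. Shyamsundar, arXiv:1911.01913; C. B. Park, arXiv:2108.13820.
12. B. A. Betchart, R. Demina and A. Harel, *Analytic solutions for neutrino momenta in decay of top quarks*, arXiv:1305.1878.
13. I. A. Ibragimov and R. Z. Khasminskii, *Statistical Estimation: Asymptotic Theory*, Springer (1981), chapter VI.
14. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer (1998), chapter 2.
15. R. Wongkew, *Volumes of tubular neighbourhoods of real algebraic varieties*, Pacific J. Math. 159 (1993) 177; see also S. Basu and A. Lerario, arXiv:2104.05053.
16. G. F. Giudice, B. Gripaios and R. Mahbubani, *Counting dark matter particles in LHC events*, arXiv:1108.1800.
17. C. G. Lester and A. J. Barr, arXiv:0708.1028.
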